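\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\sB{{\mathcal B}}
\def\sD{{\mathcal D}}
\def\sF{{\mathcal F}}
\def\sG{{\mathcal G}}
\def\sH{{\mathcal H}}
\def\sL{{\mathcal L}}
\def\sN{{\mathcal N}}
\def\sT{{\mathcal T}}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title{Uniqueness for multiparameter time changes of Markov processes with continuous rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Y^0,\ldots,Y^d$ be independent Markov processes on Polish spaces, with generators $A_0,\ldots,A_d$. We study the martingale problem for
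\[ \sL=\sum_{i=0}^d a_i(x)A_i, \]
which corresponds to the time change equations $X^i_t=Y^i(\int_0^t a_i(X_s)\,ds)$. The rates $a_i$ are only assumed to be continuous and to lie between two positive constants. We prove that the problem is well posed if all but one of the semigroups are analytic in the supremum norm. No symmetry, reference measure, or heat kernel bound is required. If instead all but one are symmetric, uniqueness holds from almost every point. For two processes, the time change equations then have exactly one solution for almost every pair of paths. An example shows that uniqueness can fail if analyticity is weakened by a factor $\log\log(1/t)$.

\vskip.2cm
\noindent {\it Keywords:} martingale problem, multiparameter time change, analytic semigroup, imaginary powers, Krylov estimate, perturbation

\vskip.2cm
\noindent {\it Subject Classification: Primary 60J25; Secondary 60J35, 47D07}
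\end{abstract}

\section{Introduction}

This paper is about the operator
\begin{equation}\label{Lop}
\sL u(x)=\sum_{i=0}^d a_i(x)A_iu(x),\qquad x=(x_0,\ldots,x_d)\in E=E_0\times\cdots\times E_d .
\end{equation}
Here $E_i$ is a complete separable metric space, and $A_i$ is the generator of a Markov process $Y^i$ on $E_i$, acting in the variable $x_i$. The functions $a_i$ are continuous on $E$ and satisfy $\kappa\le a_i\le 1/\kappa$ for some $\kappa\in(0,1]$. Thus $\sL$ describes independent processes, each running on its own clock, where the speed of each clock depends on the positions of all the processes. The corresponding equations are
\begin{equation}\label{TC}
X^i_t=Y^i(\tau_i(t)),\qquad \tau_i(t)=\int_0^t a_i(X_s)\,ds,\qquad i=0,\ldots,d .
\end{equation}
We ask for which $Y^i$ continuity of the rates is enough to determine the law of $X$.

Our standing assumptions are these. The transition function $P^i_t$ of $Y^i$ is conservative and maps $C_b(E_i)$ into itself. From each starting point, $Y^i$ can be realized with paths that are right continuous and have left limits. Let $R^i_\beta=\int_0^\infty e^{-\beta t}P^i_t\,dt$ and $R^i=R^i_1$. If $f=R^ig$ with $g\in C_b(E_i)$, we set $A_if=f-g$. Let $\sD$ be the linear span of the products $\prod_i f_i(x_i)$ of such functions.

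Let $\Omega$ be the set of paths in $E$ that are right continuous with left limits, $X$ the coordinate process, and $\sF_t=\sigma(X_s:s\le t)$. A probability $\P$ on $\Omega$ solves the martingale problem for $\sL$ with initial law $\nu$ if $X_0$ has law $\nu$ and $u(X_t)-\int_0^t\sL u(X_s)\,ds$ is a martingale for each $u\in\sD$.

Some hypothesis on the $Y^i$ is needed. If two of them are uniform motions on the line, then (\ref{TC}) contains an ordinary differential equation with continuous right hand side, and Peano's examples apply. We use either of two conditions.

We call $P^i$ {\it analytic} if there is $M\ge1$ such that for all bounded Borel $f$
\begin{equation}\label{analytic}
\norm{P^i_tf-P^i_sf}_\infty\le M\,\frac{t-s}{s}\,\norm{f}_\infty,\qquad 0<s<t\le 2 .
\end{equation}
For a Feller semigroup on a locally compact space this is the usual analyticity on $C_0$. Examples include Brownian motion, symmetric stable processes, stable subordinators, and uniformly elliptic diffusions in divergence form with measurable coefficients \cite{Ou}.

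We call $P^i$ {\it symmetric} if $\mu_i(dx)P^i_t(x,dy)$ is symmetric for all $t$, for some nonzero locally finite measure $\mu_i$. In this case we also consider points $x_i$ for which there are $C$ and $N$ with
\begin{equation}\label{poly}
P^i_tf(x_i)\le Ct^{-N}\norm{f}_{L^2(\mu_i)},\qquad 0<t\le1,\quad f\ge0 .
\end{equation}
Any polynomial on-diagonal bound for the heat kernel gives (\ref{poly}).

Here is the main result. It places no condition on $Y^0$ beyond the standing assumptions. One can take $Y^0(t)=t$ to get time dependent rates, or let $E_0$ be a single point.

\begin{theorem}\label{main}
The martingale problem for $\sL$ has a solution for every initial law.

(a) If $P^1,\ldots,P^d$ are analytic, the solution is unique for every initial law.

(b) Suppose $P^1,\ldots,P^d$ are symmetric, and let $x_0\in E_0$. The solution started at $(x_0,x_1,\ldots,x_d)$ is unique for $\mu_1\otimes\cdots\otimes\mu_d$-almost every $(x_1,\ldots,x_d)$. It is unique whenever (\ref{poly}) holds for $i=1,\ldots,d$.
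\end{theorem}

When there are two clocks, uniqueness holds path by path.

\begin{theorem}\label{twoclocks}
Let $d=1$, and suppose the martingale problem started at $x$ has a unique solution, as it does in the cases covered by Theorem \ref{main}. Let $Y^0$ and $Y^1$ be independent and started at $x_0$ and $x_1$. Then for almost every realization of $(Y^0,Y^1)$ there is exactly one pair of functions $(\tau_0,\tau_1)$ satisfying (\ref{TC}). It is a nonanticipating functional of $(Y^0,Y^1)$.
\end{theorem}

The hypotheses cannot be relaxed by much, and the exceptional set in Theorem \ref{main}(b) need not be empty.

\begin{theorem}\label{counter}
There is a symmetric Feller semigroup $P_t$ on a compact metric space, with transition density $p_t$, such that for $0<s<t\le1/100$
\begin{equation}\label{loglog}
\norm{P_tf-P_sf}_\infty\le C\,\frac{t-s}{s}\,\log\log(1/s)\,\norm f_\infty,\qquad p_t\le t^{-C(\log\log(1/t))^2},
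\end{equation}
and with the following property. For $d=1$, $P^0=P^1=P$, $a_0=1$, and a certain continuous $a_1$ with values in $[1,3/2]$, there is a point from which the martingale problem for $\sL$ has more than one solution.
\end{theorem}

For a single process, time changes go back to Volkonskii \cite{Vo}, and the analytic counterpart is Dorroh's theorem \cite{Do}. Several clocks were used by Helms \cite{He}, and the general theory is due to Kurtz \cite{Ku}; see also Chapter 6 of \cite{EK}. That theory identifies weak solutions of (\ref{TC}) with solutions of the martingale problem. It leaves open when they are unique.

As far as we know, uniqueness with merely continuous rates has been proved only for particular choices of the $Y^i$. These include Brownian motions \cite{SV}, squared Bessel processes \cite{ABBP}, reflecting diffusions with generator $x^\alpha d^2/dx^2$ \cite{BL}, and symmetric stable processes with equal \cite{BC} or different \cite{Ch} indices. Several of these papers also allow drifts or off-diagonal terms, which we do not consider. For a general Markov process, the case $d=1$, $Y^0(t)=t$ is treated in \cite{DGPR} under a Lipschitz condition in time. Pathwise uniqueness for the time change equations of affine processes is proved in \cite{CPU}; there the rates are linear and may vanish.

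Our proof is a perturbation argument of Stroock--Varadhan type. It needs an $L^p$ bound for $A_i(\lam-\sum_j c_jA_j)^{-1}$ and an occupation time estimate for some large $p$. This pairing is used by Bass and Lavrentiev \cite{BL}, who obtain the first bound for their symmetric diffusions from Littlewood--Paley theory. We obtain it from bounds on imaginary powers \cite{DV, KW, PS}, which do not need symmetry.

The main difficulty in part (a) is that there is no given measure with which to define $L^p$. We build one from the initial law, namely
\[ m=\nu R^0R^1\cdots R^d . \]
Condition (\ref{analytic}) yields both of the required estimates in $L^p(m)$. The same product of resolvents provides the a priori bound that lets us treat all solutions, not just those already known to have densities.

Section 2 fixes notation and Section 3 proves existence. The $L^p$ bounds for the generators are in Section 4 and the occupation time estimates in Section 5. Theorem \ref{main} is proved in Section 6, Theorem \ref{twoclocks} in Section 7, and Theorem \ref{counter} in Section 8. The calculations for (\ref{loglog}) are in Section 9, an appendix.

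\section{Preliminaries}

The letter $C$ denotes a finite constant that may change from line to line. We write $\sigma(f)$ for $\int f\,d\sigma$, and $\sigma J$ for the measure $f\mapsto\sigma(Jf)$ when $J$ is a kernel. We regard $P^i_t$ and $R^i_\beta$ as kernels on $E$ that act in the $i$th variable. They all commute, and so do the kernels defined below.

Set
\[ U=\prod_{j=0}^d R^j,\qquad W_i=U-\prod_{j\ne i}R^j,\qquad U_\beta=\prod_{j=0}^d\beta R^j_\beta\quad(\beta\ge2). \]
Call $g$ a {\it product function} if $g(x)=\prod_i g_i(x_i)$ with $g_i\in C_b(E_i)$. For such $g$ we have $Ug\in\sD$ and $A_iUg=W_ig$. Two finite signed measures that agree on product functions are equal. By the resolvent equation, $U_\beta=UJ_\beta$, where $J_\beta=\prod_j\beta(I-(\beta-1)R^j_\beta)$. Also $U_\beta\le\beta^{d+1}U$.

Let $\Gamma=[\kappa,1/\kappa]^{d+1}$ and $\lam_0=1+(d+1)/\kappa$. For $c\in\Gamma$ and $\lam\ge\lam_0$ put
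\[ V=V_{c,\lam}=\int_0^\infty e^{-\lam t}P^0_{c_0t}\cdots P^d_{c_dt}\,dt,\qquad H=H_{c,\lam}=\lam U-\sum_ic_iW_i . \]
Then
\begin{equation}\label{VH}
VH=HV=U .
\end{equation}
To see this, take a product function $g$ and integrate the derivative of the absolutely continuous function $t\mapsto e^{-\lam t}P^0_{c_0t}\cdots P^d_{c_dt}Ug(x)$ over $[0,\infty)$.

Let $\P$ be a solution with initial law $\nu$, let $T$ be a stopping time, and let $\lam\ge\lam_0$. Define
\[ G_T(f)=\E\int_0^Te^{-\lam t}f(X_t)\,dt,\qquad \eta_T(f)=\E[e^{-\lam T}f(X_T);T<\infty], \]
and $G=G_\infty$. By optional stopping,
\begin{equation}\label{dynkin}
\nu(Ug)-\eta_T(Ug)=G_T\Big(\lam Ug-\sum_ia_iW_ig\Big)
\end{equation}
for product functions $g$. Both sides are finite signed measures applied to $g$, so (\ref{dynkin}) holds for all bounded Borel $g$. When $T=\infty$ it can be written
\begin{equation}\label{perturb}
G(Hg)=\nu(Ug)+\sum_iG\big((a_i-c_i)W_ig\big).
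\end{equation}

We call a locally finite Borel measure $m$ on $E$ {\it admissible} if
\begin{itemize}
\item[(i)] $mP^i_t\le e^tm$ for $0\le i\le d$ and $t\ge0$;
\item[(ii)] for each $i\ge1$, either $P^i$ is analytic or it is symmetric with respect to $m$.
\end{itemize}
Fix such an $m$, and let $1<p<\infty$ and $1/p+1/q=1$. We write $\norm{\cdot}_p$ for the norm of $L^p(m)$. Let $\sB$ be the set of bounded Borel functions with finite norm; these are functions, not equivalence classes. For a finite signed measure $\sigma$ let
\[ \norm\sigma_*=\sup\{|\sigma(f)|:f\in\sB,\ \norm f_p\le1\}. \]
This is the $L^q(m)$ norm of $d\sigma/dm$ if $\sigma\ll m$, and is infinite otherwise.

\begin{lemma}\label{basic}
(a) Each $P^i_t$ is a strongly continuous semigroup on $L^p(m)$ with norm at most $e^{t/p}$. The kernels $U,W_i,J_\beta,V$ preserve $\sB$ and are bounded on $L^p(m)$, and $U_\beta$ has norm at most $2^{d+1}$. The set $\{Uh:h\in\sB\}$ is dense in $L^p(m)$.

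(b) If $\sigma$ is a finite positive measure, then $\norm\sigma_*\le\liminf_{\beta\to\infty}\norm{\sigma U_\beta}_*$.
\end{lemma}

\begin{proof}
Jensen's inequality and (i) give $\norm{P^i_tf}_p^p\le e^t\norm f_p^p$, and the other bounds follow by integrating in $t$. If $f\in C_b(E)\cap L^p(m)$, then $P^i_tf\to f$ pointwise as $t\to0$ and $\limsup\norm{P^i_tf}_p\le\norm f_p$. Hence $P^i_tf\to f$ in $L^p(m)$. Such $f$ are dense because $m$ is locally finite. This gives strong continuity, and therefore $U(J_\beta f)=U_\beta f\to f$ in $L^p(m)$ for $f\in\sB$.

For (b), let $C$ be the lower limit. If $f\in C_b(E)\cap L^p(m)$, then $U_\beta f\to f$ boundedly and pointwise, by right continuity of the paths. So $|\sigma(f)|\le C\norm f_p$. These $f$ are dense in $L^p(m+\sigma)$, so the inequality extends to $\sB$.
\end{proof}

\section{Existence}

The material in this section is close to Chapter 6 of \cite{EK}. We give it in the form needed later.

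Give $\Omega=\prod_iD([0,\infty);E_i)$ the product of the Skorokhod topologies. For $y\in\Omega$ and $s\in[0,\infty)^{d+1}$ write $y(s)=(y_0(s_0),\ldots,y_d(s_d))$. Inequalities between vectors are meant in every coordinate. Let $\sT$ be the set of Lipschitz functions $\tau:[0,\infty)\to[0,\infty)^{d+1}$ with $\tau(0)=0$ and $\tau'\in\Gamma$ almost everywhere. It is compact for locally uniform convergence. Each $\tau_i$ is a homeomorphism, so if $y\circ\tau$ is continuous at $t$, then
\begin{equation}\label{conv}
y^n\to y\ \text{ and }\ s^n\to\tau(t)\quad\text{imply}\quad y^n(s^n)\to y(\tau(t)).
\end{equation}
This applies to all but countably many $t$.

A Borel map $y\mapsto\tau(\cdot\,;y)$ from $\Omega$ to $\sT$ is {\it nonanticipating} if the following holds: whenever $y_i=y_i'$ on $[0,s_i]$ for all $i$ and $\tau(t;y)<s$, we have $\tau(\cdot\,;y)=\tau(\cdot\,;y')$ on $[0,t]$.

Let $Y=(Y^0,\ldots,Y^d)$ have initial law $\nu$, with the $Y^i$ conditionally independent given $Y(0)$.

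\begin{lemma}\label{sampling}
Let $\tau$ be nonanticipating and $X_t=Y(\tau(t;Y))$. For $u\in\sD$,
\[ u(X_t)-\sum_i\int_0^tA_iu(X_r)\,d\tau_i(r) \]
is a martingale with respect to $\sH_t=\sigma(\tau(r),X_r:r\le t)$.
\end{lemma}

\begin{proof}
By linearity we may take $u=\prod f_i$, where $f_i=R^ig_i$ and $g_i\ge1$. Let $\sG_s=\sigma(Y^i(r):r\le s_i,\ 0\le i\le d)$ and
\[ Z(s)=\prod_if_i(Y^i(s_i))\exp\Big(-\int_0^{s_i}\frac{A_if_i}{f_i}(Y^i(r))\,dr\Big). \]
Each factor is a martingale, so $\E[Z(s')\mid\sG_s]=Z(s)$ when $s\le s'$.

Let $F\in\sH_t$. The event $F\cap\{\tau(t)<s\}$ is in $\sG_s$, since it is unchanged when each $Y^i$ is stopped at time $s_i$. Let $\sigma_k=2^{-k}(\lfloor2^k\tau(t)\rfloor+1)$, coordinatewise. Then $F\cap\{\sigma_k=s\}\in\sG_s$. Summing over the values of $\sigma_k$, we get $\E[Z(\sigma_k);F]=\E[Z(s^*);F]$ for every sufficiently large fixed $s^*$. Letting $k\to\infty$ shows that $Z(\tau(t))$ is an $\sH_t$-martingale. Integration by parts removes the exponential factor and gives the lemma.
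\end{proof}

\begin{proposition}\label{exist}
(a) For every path $y\in\Omega$ in place of $Y$, the system (\ref{TC}) has a solution $\tau\in\sT$.

(b) The martingale problem for $\sL$ has a solution for every initial law.
\end{proposition}

\begin{proof}
Write $a=(a_0,\ldots,a_d)$. Let $\tau^n(\cdot\,;y)\in\sT$ be linear on each interval $[k/n,(k+1)/n]$, with slope $a(y(\tau^n(k/n)))$. This map is nonanticipating. For fixed $y$, any limit point of $\tau^n$ solves (\ref{TC}), by (\ref{conv}) and bounded convergence. This is (a).

The laws of $(Y,\tau^n(\cdot\,;Y))$ are tight on $\Omega\times\sT$. By Skorokhod's representation theorem we may suppose that, along a subsequence, copies $(Y^{(n)},\tau^n)$ converge almost surely to some $(Y,\tau)$. Let $X^{(n)}=Y^{(n)}\circ\tau^n$ and $X=Y\circ\tau$. By Lemma \ref{sampling},
\[ u(X^{(n)}_t)-\sum_i\int_0^ta_i(X^{(n)}_{\lfloor nr\rfloor/n})A_iu(X^{(n)}_r)\,dr \]
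is a martingale. The functions $u$, $A_iu$, and $a_i$ are bounded and continuous. By (\ref{conv}), the martingale identity passes to the limit at all times at which $X$ is almost surely continuous. This excludes only countably many times, and right continuity takes care of those.
\end{proof}

\section{Estimates for the generators}

Fix an admissible $m$ and $1<p<\infty$. In this section $L^p=L^p(m)$ is complex. We say that an invertible sectorial operator $B$ on $L^p$ has {\it imaginary powers of angle} $\theta$ if $\norm{B^z}\le Ce^{\theta|z|}$ for all purely imaginary $z$. We use two known results.

\begin{itemize}
\item[(F1)] Suppose $B$ is invertible and $-B$ generates a strongly continuous semigroup of positive contractions on $L^p$. Then $B$ has imaginary powers of every angle $\theta>\pi/2$. If the semigroup is also bounded analytic on $L^p$, then $B$ has imaginary powers of some angle $\theta<\pi/2$. In fact $B$ has a bounded $H^\infty$-calculus of these angles; see \cite[Section 10.7]{HNVW} and \cite[Corollary 5.2]{KW}.

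\item[(F2)] Suppose $B_0,\ldots,B_d$ have commuting resolvents and imaginary powers of angles $\theta_0,\ldots,\theta_d$, with $\theta_i<\theta_0$ and $\theta_0+\theta_i<\pi$ for $i\ge1$. Then $\sum_i\norm{B_iu}_p\le C\norm{\sum_iB_iu}_p$ for all $u$ in the intersection of the domains. This is the theorem of Dore and Venni \cite{DV}, as extended by Pr\"uss and Sohr \cite[Theorems 4 and 5]{PS}.
\end{itemize}

Let $-B_i$ be the generator of $e^{-t}P^i_t$ on $L^p$. This semigroup is positive and has norm at most $e^{-t/q}$. Hence $B_i$ is invertible and $B_i^{-1}=R^i$. The next proof uses a criterion of the type found by Beurling \cite{Be} and Kato \cite{Ka}.

\begin{lemma}\label{Lpanalytic}
For $i\ge1$ the semigroup $Q_t=e^{-t}P^i_t$ is bounded analytic on $L^p$.
\end{lemma}

\begin{proof}
Consider the operator $P^i_{(n+1)t}-P^i_{nt}$. If $P^i$ is analytic, choose an integer $n\ge M$; then its norm on $L^\infty(m)$ is at most $1$ for small $t$. If $P^i$ is symmetric, choose $n=1$; then its norm on $L^2(m)$ is at most $1/4$ by the spectral theorem. In either case its norms on $L^1(m)$ and $L^\infty(m)$ are at most $2e^{(n+1)t}$. By the Riesz--Thorin theorem there is $\rho<2$ such that
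\[ \norm{Q_{(n+1)t}u-Q_{nt}u}_p\le\rho\norm u_p\qquad\text{for all small }t . \]

Let $z$ be purely imaginary with $|z|$ large, and put $t=\pi/|z|$. For $u$ in the domain of $B_i$ and $r\ge0$,
\[ \norm{e^{-zr}Q_ru-u}_p\le r\norm{(z+B_i)u}_p . \]
Use this with $r=nt$ and $r=(n+1)t$. Since $e^{-zt}=-1$, we get
\[ 2\norm u_p\le\rho\norm u_p+(2n+1)\pi|z|^{-1}\norm{(z+B_i)u}_p . \]
Because $\norm{Q_t}\le e^{-t/q}$, the inverse $(z+B_i)^{-1}$ exists and is uniformly bounded on the imaginary axis. We conclude that $z(z+B_i)^{-1}$ is bounded there as well. By \cite[Theorem II.4.6]{EN}, $Q_t$ is bounded analytic.
\end{proof}

\begin{theorem}\label{maxreg}
There is a constant $K$ such that for all $c\in\Gamma$, $\lam\ge\lam_0$, and $g\in\sB$,
\[ \norm{Ug}_p+\sum_i\norm{W_ig}_p\le K\norm{H_{c,\lam}g}_p . \]
\end{theorem}

\begin{proof}
By Lemma \ref{Lpanalytic} and (F1), the $B_i$ with $i\ge1$ have imaginary powers of angles $\theta_i<\pi/2$. For $B_0$ we may take any angle $\theta_0$ strictly between $\pi/2$ and $\pi-\max_{i\ge1}\theta_i$. Multiplying $B_i$ by $c_i$ does not change the angle. So by (F2),
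\begin{equation}\label{sum}
\sum_i\norm{B_iu}_p\le C\Big\Vert\sum_ic_iB_iu\Big\Vert_p
\end{equation}
on the intersection of the domains. If (\ref{sum}) holds for $c$, it holds with constant $2C$ for all $c'$ with $\max_i|c_i'-c_i|\le1/(2C)$. As $\Gamma$ is compact, $C$ can be chosen independently of $c$.

Now let $u=Ug$ and $\gamma=\lam-\sum_ic_i\ge1$. Then $u$ is in every domain, $B_iu=u-W_ig$, and $Hg=\gamma u+\sum_ic_iB_iu$. We have $u=VHg$ and $\norm V\le1/\gamma$, so $\gamma\norm u_p\le\norm{Hg}_p$. Therefore $\norm{\sum_ic_iB_iu}_p\le2\norm{Hg}_p$, and (\ref{sum}) finishes the proof.
\end{proof}

\section{Occupation time estimates}

Let $\sN=\sN(m,p)$ be the class of finite positive measures $\nu$ on $E$ for which there is $C$ with
\begin{equation}\label{energy}
|\nu(Ug)|\le C\Big(\norm{Ug}_p+\sum_i\norm{W_ig}_p\Big),\qquad g\in\sB .
\end{equation}
It is closed under finite sums and positive multiples.

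\begin{lemma}\label{classN}
Fix $c\in\Gamma$ and $\lam\ge\lam_0$. Then $\nu\in\sN$ if and only if $\norm{\nu V}_*<\infty$. In particular, if $\nu\in\sN$ and $0\le\nu'\le C\nu$, then $\nu'\in\sN$.
\end{lemma}

\begin{proof}
If $\norm{\nu V}_*<\infty$, then (\ref{energy}) follows from $\nu(Ug)=\nu V(Hg)$. Conversely, let $\nu\in\sN$ and $f\in\sB$, and take $g=J_\beta Vf$. Then $Ug=VU_\beta f$ and $Hg=U_\beta f$. By (\ref{energy}) and Theorem \ref{maxreg}, $\norm{\nu VU_\beta}_*\le2^{d+1}CK$. Now apply Lemma \ref{basic}(b). The last assertion holds because $V$ is a positive kernel.
\end{proof}

We next choose $m$ and $p$ to fit the initial law.

\begin{proposition}\label{choice}
In each of the following cases there are an admissible $m$ and $p\in(1,\infty)$ such that $\nu\in\sN(m,p)$.

(a) $P^1,\ldots,P^d$ are analytic and $\nu$ is any probability on $E$.

(b) $P^1,\ldots,P^d$ are symmetric and $\nu=\delta_{x_0}\otimes\nu_1\otimes\cdots\otimes\nu_d$. Here each $\nu_i$ is either a probability with bounded density with respect to $\mu_i$, or the point mass at a point satisfying (\ref{poly}).
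\end{proposition}

\begin{proof}
We will find measures $m_t$ such that $m=\int_0^\infty e^{-t}m_t\,dt$ is admissible and, for some $N'$,
\begin{equation}\label{four}
\nu(P^0_t\cdots P^d_tf)\le Ce^{dt}(t\wedge1)^{-N'}m_t(f^4)^{1/4},\qquad f\ge0,\quad t>0 .
\end{equation}

Consider case (a). Fix $i\ge1$, $x\in E$, $t\le1$, and a Borel set $F$, and let $\alpha=P^i_t(x,F)$. By (\ref{analytic}), $P^i_s(x,F)\ge\alpha/2$ for $t\le s\le t+t\alpha/(2M)$. Hence $R^i(x,F)\ge e^{-2}t\alpha^2/(4M)$, that is,
\[ P^i_t(x,F)\le Ct^{-1/2}R^i(x,F)^{1/2} . \]
If $f\ge0$ and $R^i(f^4)(x)\le1$, Chebyshev's inequality gives
\[ P^i_tf(x)\le1+Ct^{-1/2}\int_1^\infty r^{-2}\,dr\le Ct^{-1/2}. \]
For $t>1$ we write $P^i_t=P^i_1P^i_{t-1}$ and use Jensen's inequality and $R^iP^i_s\le e^sR^i$. By homogeneity we obtain, everywhere on $E$,
\[ P^i_tf\le Ce^t(t\wedge1)^{-1/2}\big(R^i(f^4)\big)^{1/4},\qquad t>0 . \]
Apply this for $i=1,\ldots,d$ in turn, and then use Jensen's inequality for the probability $\nu P^0_t$. This gives (\ref{four}) with $m_t=\nu P^0_tR^1\cdots R^d$. Then $m=\nu U$ is a probability, and it is admissible because $R^iP^i_t\le e^tR^i$ for every $i$.

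In case (b), take $m_t=P^0_t(x_0,\cdot)\otimes\mu_1\otimes\cdots\otimes\mu_d$. Then $m=R^0(x_0,\cdot)\otimes\mu_1\otimes\cdots\otimes\mu_d$ is admissible. The measure $\nu_iP^i_t$ has a density with respect to $\mu_i$ whose $L^1$ norm is $1$ and whose $L^2$ norm is at most $C(t\wedge1)^{-N}$. Its $L^{4/3}$ norm therefore has a bound of the same form. The product of these densities is the density of $\nu P^0_t\cdots P^d_t$ with respect to $m_t$, and (\ref{four}) follows from H\"older's inequality.

Now let $p>\max(4,1+4N')$, and let $V$ correspond to $c=(1,\ldots,1)$ and $\lam=\lam_0\ge d+2$. Use Jensen's inequality, and then (\ref{four}) for $f^{p/4}$. We get
\begin{align*}
\nu V(f)&\le C\int_0^\infty e^{-t}(t\wedge1)^{-4N'/p}\,m_t(f^p)^{1/p}\,dt\\
&\le C\Big(\int_0^\infty e^{-t}(t\wedge1)^{-4N'/(p-1)}\,dt\Big)^{1/q}\norm f_p .
\end{align*}
The last integral is finite, so $\nu\in\sN$ by Lemma \ref{classN}.
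\end{proof}

From now on let $\eps=1/(2K)$, where $K$ is the constant of Theorem \ref{maxreg} for the given $m$ and $p$. We first suppose that for some $c\in\Gamma$
\begin{equation}\label{small}
|a_i(x)-c_i|\le\eps,\qquad x\in E,\quad 0\le i\le d .
\end{equation}

\begin{theorem}\label{krylov}
Suppose (\ref{small}) holds. Let $\P$ be any solution with initial law $\nu\in\sN$, and let $\lam\ge\lam_0$. Then
\[ \Big|\E\int_0^\infty e^{-\lam t}f(X_t)\,dt\Big|\le2^{d+2}\norm{\nu V}_*\norm f_p,\qquad f\in\sB . \]
Moreover $\eta_T\in\sN$ for every stopping time $T$.
\end{theorem}

\begin{proof}
We begin by showing that $\norm{GU_\beta}_*$ is finite. If $g\ge0$, then $W_ig\le Ug$. So (\ref{dynkin}) with $T=\infty$ gives
\[ \nu(Ug)\ge\Big(\lam-\frac{d+1}\kappa\Big)G(Ug)\ge G(Ug). \]
Thus $GU_\beta\le\beta^{d+1}GU\le\beta^{d+1}\nu U$. By (\ref{energy}) and Lemma \ref{basic}(a), $\norm{\nu U}_*<\infty$.

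Next we remove the dependence on $\beta$. Let $h\in\sB$ and $f=Uh$. Take $g=U_\beta Vh$ in (\ref{perturb}). By (\ref{VH}),
\[ GU_\beta(f)=\nu V(U_\beta f)+\sum_iG\big((a_i-c_i)\,U_\beta W_iVh\big). \]
Since $U_\beta$ is a positive kernel, the sum is at most $\eps\sum_iGU_\beta(|W_iVh|)$ in absolute value. By Theorem \ref{maxreg},
\begin{equation}\label{WV}
\sum_i\norm{W_iVh}_p\le K\norm{HVh}_p=K\norm f_p .
\end{equation}
Hence
\[ |GU_\beta(f)|\le\Big(2^{d+1}\norm{\nu V}_*+\tfrac12\norm{GU_\beta}_*\Big)\norm f_p . \]
These $f$ are dense in $L^p(m)$ and $\norm{GU_\beta}_*$ is finite, so $\norm{GU_\beta}_*\le2^{d+2}\norm{\nu V}_*$. Lemma \ref{basic}(b) gives the same bound for $\norm G_*$.

Finally, $G_T\le G$. So (\ref{dynkin}) shows that $\eta_T$ satisfies (\ref{energy}).
\end{proof}

\section{Uniqueness}

In the next two propositions $m$ and $p$ are fixed.

\begin{proposition}\label{uniqsmall}
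If (\ref{small}) holds, two solutions with the same initial law $\nu\in\sN$ are equal.
\end{proposition}

\begin{proof}
Let $\P$ and $\P'$ be the solutions, let $\lam\ge\lam_0$, and let $\sigma=G-G'$ be the difference of their occupation measures. By Theorem \ref{krylov}, $\norm\sigma_*<\infty$. Let $f=Uh$ with $h\in\sB$. Taking $g=Vh$ in (\ref{perturb}) for both solutions and using (\ref{WV}), we get
\[ |\sigma(f)|=\Big|\sum_i\sigma\big((a_i-c_i)W_iVh\big)\Big|\le\tfrac12\norm\sigma_*\norm f_p . \]
So $\sigma=0$. This holds for all $\lam\ge\lam_0$. By uniqueness of Laplace transforms and right continuity, $X_t$ has the same law under $\P$ and $\P'$ for every $t$.

Suppose $(X_{t_1},\ldots,X_{t_n})$ has the same law under both, where $t_1<\cdots<t_n$. Let $F$ be an event of positive probability determined by these variables. Conditioned on $F$, the laws of $X_{t_n+\,\cdot}$ under $\P$ and $\P'$ are solutions with a common initial law. That law is at most $C\eta_{t_n}$, so it belongs to $\sN$ by Theorem \ref{krylov} and Lemma \ref{classN}. By the first paragraph, these two solutions have the same one-dimensional distributions. Induction on $n$ gives $\P=\P'$.
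\end{proof}

We now remove (\ref{small}). Uniqueness is available only for initial laws in $\sN$, so we must check that localization does not take us out of this class.

\begin{proposition}\label{uniq}
Two solutions with the same initial law $\nu\in\sN$ are equal.
\end{proposition}

\begin{proof}
Let $|\cdot|$ be the maximum norm on $\R^{d+1}$. Choose a Borel map $c:E\to\Gamma$ with finite range such that $|a(x)-c(x)|\le\eps/2$. Define the stopping time
\[ T=\inf\{t>0:|a(X_t)-c(X_0)|\vee|a(X_{t-})-c(X_0)|\ge\eps\}. \]
Let $T_1=T$ and $T_{k+1}=T+T_k\circ\theta_T$, where $\theta$ is the shift. We have $T>0$. If $T_{k+1}$ is finite, then $a(X_t)$ oscillates by at least $\eps/2$ on $[T_k,T_{k+1}]$. Since the paths have left limits, $T_k\to\infty$. Recall that $\sF_{T_k}$ is generated by the path stopped at $T_k$. Take $\lam=\lam_0$.

We claim that two solutions $\P,\P'$ with a common initial law in $\sN$ agree on $\sF_T$, and that $\eta_T\in\sN$. By conditioning on the value of $c(X_0)$ and using Lemma \ref{classN}, we may suppose that $c(X_0)$ is a constant $c$. Let
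\[ \tilde a_i=(a_i\vee(c_i-\eps))\wedge(c_i+\eps), \]
and let $\tilde\sL$ be the corresponding operator. The function $\tilde a$ is continuous, takes values in $\Gamma$, and satisfies (\ref{small}). Also $\tilde a(X_t)=a(X_t)$ for $t<T$.

By Proposition \ref{exist}, $\tilde\sL$ has a solution for every initial law. We can therefore continue $\P$ after time $T$ to obtain a solution for $\tilde\sL$ that agrees with $\P$ on $\sF_T$; see \cite[Lemma 4.5.15]{EK}. Do the same for $\P'$. The two continuations are equal by Proposition \ref{uniqsmall}, and Theorem \ref{krylov} applied to them gives $\eta_T\in\sN$. This proves the claim.

Suppose now that any two solutions with a common initial law in $\sN$ agree on $\sF_{T_k}$. Let $F\in\sF_T$ with $F\subset\{T<\infty\}$ and $\P(F)>0$. Consider the laws of $X_{T+\,\cdot}$ under $e^{-\lam_0T}1_F\,d\P$ and $e^{-\lam_0T}1_F\,d\P'$, normalized to be probabilities. By optional stopping they are solutions. By the claim they have the same initial law, and it is at most $C\eta_T$. So they agree on $\sF_{T_k}$, and
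\[ \E[e^{-\lam_0T};F\cap\theta_T^{-1}F']=\E'[e^{-\lam_0T};F\cap\theta_T^{-1}F'],\qquad F'\in\sF_{T_k}. \]
These intersections generate $\sF_{T_{k+1}}$ on $\{T<\infty\}$, and $\P=\P'$ on $\{T=\infty\}$ by the claim. Thus $\P=\P'$ on $\sF_{T_{k+1}}$. The proposition follows by induction, since $T_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}. Part (a) and the last assertion of part (b) follow from Propositions \ref{choice} and \ref{uniq}.

It remains to prove the assertion about almost every point. Since $u$ and $\sL u$ are bounded and continuous for $u\in\sD$, the solutions form a weakly closed set of probabilities on $\Omega$. Hence the set of triples $(x,\P,\P')$, where $x\in\{x_0\}\times E_1\times\cdots\times E_d$ and $\P\ne\P'$ are solutions started at $x$, is Borel. Its projection $\Lambda$ on the first coordinate is universally measurable. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, we can select such a pair $\P_x\ne\P'_x$, $x\in\Lambda$, in a universally measurable way.

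Let $\nu$ be as in Proposition \ref{choice}(b), with each $\nu_i$ having a bounded and strictly positive density. Suppose $\nu(\Lambda)>0$. Integrating $\P_x$ and $\P_x'$ against $\nu(\,\cdot\mid\Lambda)$ gives two solutions with the same initial law, and this law is in $\sN$. They are different, because their conditional laws given $X_0$ are different. This contradicts Proposition \ref{uniq}.
\end{proof}

\begin{remark}
In part (a) the product structure was needed only for existence and to make the semigroups commute. Let $P^0,\ldots,P^d$ be commuting conservative Feller semigroups on one compact metric space $E$, all but $P^0$ analytic. Take $\sD=U(C(E))$ and replace product functions by continuous functions. Then $\sD$ is dense, $\sL1=0$, and $\sL$ satisfies the positive maximum principle, so solutions exist by \cite[Theorem 4.5.4]{EK}. The rest of the proof is unchanged. Thus the martingale problem for $\sum_ia_iA_i$ is well posed in this setting too.
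\end{remark}

\section{Two clocks}

With two clocks the solutions can be ordered. We compare the largest with the smallest, a familiar device for one-dimensional equations.

\begin{proof}[Proof of Theorem \ref{twoclocks}]
Let $b=a_1/a_0$ and $y\in\Omega$. If $\tau$ solves (\ref{TC}) for the path $y$, then $\phi=\tau_1\circ\tau_0^{-1}$ solves
\begin{equation}\label{ODE}
\phi(s)=\int_0^sb\big(y_0(r),y_1(\phi(r))\big)\,dr .
\end{equation}
Conversely, a solution $\phi$ determines $\tau$: the function $\tau_0$ is the inverse of $s\mapsto\int_0^sdr/a_0(y_0(r),y_1(\phi(r)))$, and $\tau_1=\phi\circ\tau_0$. By Proposition \ref{exist}(a), applied to shifted paths, (\ref{ODE}) has solutions and they can be continued from any point.

All solutions lie in a fixed compact set of bi-Lipschitz functions. By (\ref{conv}), the set of pairs $(y,\phi)$ satisfying (\ref{ODE}) is closed. The maximum and the minimum of two solutions are solutions, since two Lipschitz functions have the same derivative almost everywhere on the set where they agree. By compactness there are a largest solution $\phi^+(\cdot\,;y)$ and a smallest solution $\phi^-(\cdot\,;y)$. For each $s$ these are semicontinuous in $y$, hence Borel. Let $\tau^\pm$ be the corresponding solutions of (\ref{TC}).

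We check that $\tau^\pm$ are nonanticipating. Suppose $y_i=y_i'$ on $[0,s_i]$ for $i=0,1$. Let $\rho$ and $\rho'$ be the times at which the graphs of $\phi^+(\cdot\,;y)$ and $\phi^+(\cdot\,;y')$ leave $[0,s_0)\times[0,s_1)$. On $[0,\rho]$ the function $\phi^+(\cdot\,;y)$ is the initial part of a solution for $y'$, so it is at most $\phi^+(\cdot\,;y')$ there. The opposite inequality holds on $[0,\rho']$. So the two functions agree up to $\rho\wedge\rho'$, and therefore $\rho=\rho'$. The same argument applies to $\phi^-$.

By Lemma \ref{sampling}, the laws of $X^\pm=Y\circ\tau^\pm$ both solve the martingale problem started at $x$, so they are equal. By (\ref{TC}), $\phi^+$ and $\phi^-$ are obtained by applying one and the same Borel functional to $X^+$ and $X^-$. Hence $\phi^+(s)$ and $\phi^-(s)$ have the same law for each $s$. Since $\phi^-\le\phi^+$ and both are continuous, they coincide almost surely. Every solution lies between them.
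\end{proof}

\section{A counterexample}

We construct a process whose position reveals the elapsed time with a relative error that tends to $0$ as the time tends to $0$. This is enough to imitate Peano's example. For $n\ge1$ let
\[ \ell_n=\log(n+2),\qquad L_n=\lceil\ell_n^2\rceil,\qquad\eps_n=\tfrac12\ell_n^{-1/4},\qquad\delta_n=\eps_n/400 . \]
The state space is $\Sigma=\prod_{n\ge1}\{-1,1\}^{L_n}$. The coordinates evolve independently, and each coordinate in the $n$th block changes sign at rate $2^{n-1}$. This defines a Feller semigroup $P_t$ that is symmetric for the uniform product measure. We verify (\ref{loglog}) in the appendix.

Let $S_n(y)$ be the average of the coordinates of $y$ in the $n$th block. Let $\chi(r)=\min(1,(r-1)^+)$, and for $y,z\in\Sigma$ put
\[ \psi(y,z)=\sup_{n\ge1}\ \eps_n\,\chi\Big(\frac{S_n(y)-S_n(z)}{2\delta_n}\Big)\min_{j\le n}\chi(6S_j(y)). \]
Since $\eps_n\to0$, the function $\psi$ is continuous, and $0\le\psi\le1/2$. Take $a_0=1$ and $a_1=1+\psi$.

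\begin{proof}[Proof of Theorem \ref{counter}]
Let $Y^0$ and $Y^1$ be independent, each started with all coordinates equal to $1$. By Theorem \ref{twoclocks}, it is enough to show that (\ref{ODE}) has two solutions almost surely.

The process $e^{2^ns}S_n(Y^i(s))$ is an average of $L_n$ independent martingales that start at $1$ and are bounded by $e^4$ while $2^ns\le4$. By the inequalities of Doob and Hoeffding,
\[ \P\Big(\sup_{2^ns\le4}|S_n(Y^i(s))-e^{-2^ns}|>\delta_n\Big)\le2\exp(-L_n\delta_n^2/C)\le2\exp(-\ell_n^{3/2}/C). \]
This is summable in $n$. We use the Borel--Cantelli lemma, and right continuity at $0$ for the finitely many remaining $n$. Almost surely there is $t_*\in(0,1/2]$ such that
\begin{equation}\label{good}
|S_n(Y^i(s))-e^{-2^ns}|\le\delta_n\qquad\text{if } n\ge1,\ \ s\le2t_*,\ \ 2^ns\le4,\ \ i=0,1 .
\end{equation}
Fix such a realization. For $0<t\le t_*$ let $k=k(t)$ be the integer with $1/2<2^kt\le1$.

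First, $\psi(Y^0(t),Y^1(t))=0$. The terms with $n\le k+2$ vanish because $|S_n(Y^0(t))-S_n(Y^1(t))|\le2\delta_n$. The other terms vanish because $S_{k+2}(Y^0(t))\le e^{-2}+\delta_{k+2}<1/6$. So $\phi(t)=t$ solves (\ref{ODE}) on $[0,t_*]$, and it can be continued to a global solution.

To find a second solution, let $w(t)=\int_0^t\eps_{k(s)}\,ds$. Then $w(t)\le t/2$ and $w(t)\ge t\eps_{k+1}/2\ge t\eps_k/3$. Suppose
\begin{equation}\label{region}
t+\tfrac34w(t)\le v\le\tfrac32t .
\end{equation}
Then $2^k(v-t)\ge\eps_k/8$, and (\ref{good}) gives
\[ S_k(Y^0(t))-S_k(Y^1(v))\ge e^{-3/2}\eps_k/8-2\delta_k\ge4\delta_k . \]
Also $S_j(Y^0(t))\ge e^{-1}-\delta_j>1/3$ for $j\le k$. Hence (\ref{region}) implies $\psi(Y^0(t),Y^1(v))\ge\eps_{k(t)}$.

For $0<r<t_*$ let $\phi_r(t)=t+w(t)$ on $[0,r]$, and continue $\phi_r$ as a solution of $\phi'(t)=1+\psi(Y^0(t),Y^1(\phi(t)))$. We always have $\phi_r(t)\le3t/2$. As long as $v=\phi_r(t)$ satisfies (\ref{region}), we have $\phi_r'\ge1+w'$ almost everywhere, and so $\phi_r(t)\ge t+w(t)$. Thus $\phi_r$ never reaches the lower boundary in (\ref{region}), and $\phi_r(t)\ge t+w(t)$ on all of $[0,t_*]$. By (\ref{conv}), any limit point of $\phi_r$ as $r\to0$ solves (\ref{ODE}). It is strictly larger than $t$ on $(0,t_*]$.
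\end{proof}

\section{Appendix}

We verify (\ref{loglog}) for the semigroup of Section 8. Let $t\le1/100$ and $k=k(t)$. We have $k\le C\log(1/t)$, $L_k\le C(\log\log(1/t))^2$, and $L_n\le CL_k(1+|n-k|)$.

A variable with values $\pm1$ and mean $\pm e^{-rt}$ has Fisher information $r^2/(e^{2rt}-1)$ with respect to the parameter $t$. Fisher information adds over independent coordinates. Since $x^2/(e^{2x}-1)\le\min(x,1/x)$, the total is
\[ I(t)=\sum_n\frac{L_n4^n}{e^{2^{n+1}t}-1}\le\frac1{t^2}\sum_nL_n2^{1-|n-k|}\le\frac{CL_k}{t^2}. \]
If $f$ depends on finitely many coordinates, the Cauchy--Schwarz inequality gives $|\partial_tP_tf|\le I(t)^{1/2}\norm f_\infty$. Integrating in $t$ proves the first bound in (\ref{loglog}) for such $f$. These functions determine the total variation norm, so the bound holds for all bounded Borel $f$.

The transition density is the product of the densities of the coordinates. Hence
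\[ p_t\le\prod_n(1+e^{-2^nt})^{L_n}\le\exp\Big(\sum_nL_ne^{-2^nt}\Big)\le\exp(CkL_k), \]
which is the second bound.

\begin{thebibliography}{99}

\bibitem{ABBP} S.R. Athreya, M.T. Barlow, R.F. Bass, and E.A. Perkins, Degenerate stochastic differential equations and super-Markov chains. {\it Probab. Theory Related Fields} {\bf 123} (2002) 484--520.

\bibitem{BC} R.F. Bass and Z.-Q. Chen, Systems of equations driven by stable processes. {\it Probab. Theory Related Fields} {\bf 134} (2006) 175--214.

\bibitem{BL} R.F. Bass and A. Lavrentiev, The submartingale problem for a class of degenerate elliptic operators. {\it Probab. Theory Related Fields} {\bf 139} (2007) 415--449.

\bibitem{Be} A. Beurling, On analytic extension of semigroups of operators. {\it J. Funct. Anal.} {\bf 6} (1970) 387--400.

\bibitem{CPU} M.E. Caballero, J.L. P\'erez Garmendia, and G. Uribe Bravo, Affine processes on $\R_+^m\times\R^n$ and multiparameter time changes. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 53} (2017); arXiv:1501.03122.

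\bibitem{Ch} J. Chaker, The martingale problem for a class of nonlocal operators of diagonal type. {\it Math. Nachr.} {\bf 292} (2019); arXiv:1802.05888.

\bibitem{DV} G. Dore and A. Venni, On the closedness of the sum of two closed operators. {\it Math. Z.} {\bf 196} (1987) 189--201.

\bibitem{DGPR} L. D\"oring, L. Gonon, D.J. Pr\"omel, and O. Reichmann, Existence and uniqueness results for time-inhomogeneous time-change equations and Fokker--Planck equations. {\it J. Theoret. Probab.} {\bf 34} (2021); arXiv:1812.08579.

\bibitem{Do} J.R. Dorroh, Contraction semi-groups in a function space. {\it Pacific J. Math.} {\bf 19} (1966) 35--38.

\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations}. Springer, New York, 2000.

\bibitem{EK} S.N. Ethier and T.G. Kurtz, {\it Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{He} L.L. Helms, Ergodic properties of several interacting Poisson particles. {\it Adv. Math.} {\bf 12} (1974) 32--57.

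\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, {\it Analysis in Banach Spaces, Volume II}. Springer, Cham, 2017.

\bibitem{KW} N.J. Kalton and L. Weis, The $H^\infty$-calculus and sums of closed operators. {\it Math. Ann.} {\bf 321} (2001) 319--345.

\bibitem{Ka} T. Kato, A characterization of holomorphic semigroups. {\it Proc. Amer. Math. Soc.} {\bf 25} (1970) 495--498.

\bibitem{Ke} A.S. Kechris, {\it Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem{Ku} T.G. Kurtz, Representations of Markov processes as multiparameter time changes. {\it Ann. Probab.} {\bf 8} (1980) 682--715.

\bibitem{Ou} E.M. Ouhabaz, Gaussian estimates and holomorphy of semigroups. {\it Proc. Amer. Math. Soc.} {\bf 123} (1995) 1465--1474.

\bibitem{PS} J. Pr\"uss and H. Sohr, On operators with bounded imaginary powers in Banach spaces. {\it Math. Z.} {\bf 203} (1990) 429--452.

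\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, {\it Multidimensional Diffusion Processes}. Springer, Berlin, 1979.

\bibitem{Vo} V.A. Volkonskii, Random substitution of time in strong Markov processes. {\it Theory Probab. Appl.} {\bf 3} (1958) 310--326.

\end{thebibliography}

\end{document}
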